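\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref,cite}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\allowdisplaybreaks

\begin{document}

\title{The limit shapes of Gaussian periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian periods of fixed length fill out hypocycloids and related regions as the modulus grows.
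For prime moduli, we determine all of the shapes and all of the distributions that arise in the limit
when the length may vary and the number of periods tends to infinity. The only restrictions come from
complex conjugation and the first two moments. In particular, every compact set that is symmetric about
the real axis and contains or surrounds the origin is a limit of rescaled plots of Gaussian periods,
and periods of arbitrarily large index can have asymptotically constant absolute value.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $A$ be the subgroup of $(\Z/p\Z)^\times$ of order $d$ and index $k$,
so that $p=kd+1$. Writing $e(\theta)=\exp(2\pi i\theta)$, we consider the function
\begin{equation*}
  \sigma_A(y)=\sum_{x\in A}e\left(\frac{xy}{p}\right).
\end{equation*}
This is a supercharacter of $\Z/p\Z$ in the sense of P.~Diaconis and I.M.~Isaacs \cite{DI}, and its values
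at $y\neq0$ are the $k$ \emph{Gaussian periods} of length $d$. We call the set
$P_A=\{\sigma_A(y):y\neq 0\}$ the \emph{plot} of $A$, and we let $\mu_A$ denote the distribution of
$\sigma_A(y)/\sqrt d$ when $y$ is chosen uniformly from $(\Z/p\Z)^\times$.

W.~Duke, S.R.~Garcia, and B.~Lutz \cite{DGL} drew attention to the great variety of pictures that Gaussian
periods produce. They proved that for fixed $d$ the plots fill out the image of a torus under an explicit Laurent
polynomial, which is a filled hypocycloid if $d$ is prime. Further families of pictures are
explained in \cite{GHL,Lutz,Platt}, and the limit of $\mu_A$ for fixed $d$ is studied in \cite{Untrau,KU1}.
Much less is known when $d$ grows. E.~Kowalski and T.~Untrau \cite{KU2} showed that $\mu_A$ tends to the complex
normal law if $d\to\infty$ through primes with $d=o(\log p/\log\log p)$. At the other extreme, the case $k=3$ is
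Kummer's problem \cite{HBP}, and the size of the largest period for general $k$ is the subject of \cite{MVW}.

In this paper we ask which pictures can occur at all. Call a nonempty compact set $K\subset\C$ a
\emph{limit shape} if there are primes $p_n$, subgroups $A_n$ of $(\Z/p_n\Z)^\times$ whose indices tend to infinity,
and numbers $c_n>0$ such that $c_nP_{A_n}\to K$ in the Hausdorff metric. A \emph{limit law} is a weak limit of the
measures $\mu_{A_n}$ along subgroups whose indices tend to infinity. A set or a measure is \emph{symmetric} if it is
invariant under complex conjugation.

\begin{thm}\label{TheoremShapes}
A nonempty compact set $K\subset\C$ is a limit shape if and only if it is symmetric and there is a probability
measure $\nu$ on $K$ such that $\int z\,d\nu=0$ and, unless $K\subset\R$, also $\int z^2\,d\nu=0$.
\end{thm}

\begin{thm}\label{TheoremLaws}
A probability measure $\nu$ on $\C$ is a limit law if and only if it is symmetric, has mean zero, and satisfies
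one of the following conditions.
\begin{enumerate}
\item[(a)] $\nu$ is supported on $\R$ and $\int z^2\,d\nu\leq1$.
\item[(b)] $\int(\Re z)^2\,d\nu\leq\frac12$ and $\int(\Im z)^2\,d\nu\leq\frac12$.
\end{enumerate}
\end{thm}

Thus any symmetric drawing that passes through or encloses the origin is reproduced, to any accuracy and with no
stray points, by the Gaussian periods of some prime. The circle is already an interesting case. The periods have
constant absolute value precisely when $A$ is a difference set, and for $d,k>1$ this is conjectured to happen only
if $k=2$, $4$, or $8$ (see \cite[Ch.~5]{BEW} and \cite{Xia}). By Theorem~\ref{TheoremShapes}, the approximate form
of that conjecture fails for arbitrarily large $k$.

Both theorems are consequences of a more precise result (Theorem~\ref{TheoremMain}), which produces each picture
for a positive proportion of all primes. The index is fixed before the prime is chosen, so our periods are very
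long. We prove nothing about the range in which $d$ is a fixed power of $p$, and we do not estimate the first
prime that works.

The periods are the Fourier transform of a vector of Gauss sums. These sums have known absolute value and obey the
Hasse--Davenport relation, so if $k=2q$ with $q$ an odd prime, there are only $(q-1)/2$ free angles with which to
control $2q$ real coordinates. We get around this shortage by using Gauss sums twice, along a chain of primes
$\ell,q,p$ with $\ell\mid q-1$ and $q\mid p-1$. The Gauss sums modulo $q$ allow the Fourier transform on $\Z/q\Z$
to imitate an arbitrary real unitary convolution on $\Z/\ell\Z$ (Section~\ref{SectionGauss}). It then suffices to
find functions on $\Z/\ell\Z$ that have different prescribed values but the same power spectrum, and we construct
these in Section~\ref{SectionChirps}.

Several of our tools come from the theory of flat polynomials. Quadratic phases were used there by
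J.-P.~Kahane \cite{Kahane}, among others, and discrepancy theory in \cite{BBMST}. The idea of sampling a bounded
trigonometric polynomial along quadratic phases, placing its harmonics in disjoint bands by a hypergraph matching,
and then rounding is taken from the recent work \cite{OpenAI} on Littlewood polynomials. We do not use the theorems of
these papers.

\section{Moments}\label{SectionMoments}

We begin with the easy half of each classification.

\begin{prop}\label{prop:necessary}
The conditions in Theorems~\ref{TheoremShapes} and~\ref{TheoremLaws} are necessary.
\end{prop}

\begin{proof}
Since $\sigma_A(-y)=\overline{\sigma_A(y)}$, both $P_A$ and $\mu_A$ are symmetric. If $d$ is even, then $-1$
belongs to $A$ and $\sigma_A$ is real. Orthogonality of the additive characters gives
\begin{equation*}
  \int z\,d\mu_A=-\frac{1}{k\sqrt d},\qquad \int|z|^2\,d\mu_A=\frac{p-d}{p-1},\qquad
  \int z^2\,d\mu_A=-\frac1k\quad\text{if $d$ is odd}.
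\end{equation*}
As $k\to\infty$ these tend to $0$, $1$, and $0$. Passing to a subsequence, we may assume that $d$ has constant
parity. The bound on second moments shows that a limit law has mean zero, and Fatou's lemma gives (a) for even $d$
and (b) for odd $d$.

If $c_nP_{A_n}\to K$, then the second identity shows that the numbers $c_n|A_n|^{1/2}$ are bounded. Dilate $\mu_{A_n}$
by this factor. Any weak limit point of the resulting measures is a probability measure on $K$ with the required moments.
\end{proof}

\begin{example}
For $a,b>0$, the four points $\pm a\pm ib$ satisfy the condition of Theorem~\ref{TheoremShapes} only when $a=b$.
A symmetric compact set containing $0$ satisfies it with $\nu=\delta_0$. A symmetric Jordan curve that surrounds $0$
satisfies it too, with $\nu$ the harmonic measure seen from $0$.
\end{example}

\section{Gauss sums}\label{SectionGauss}

For a character $\chi$ of $(\Z/p\Z)^\times$, let $\tau(\chi)=\sum_{x\neq0}\chi(x)e(x/p)$. If $\ell$ is an odd
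prime, let $\mathcal U_\ell$ be the torus of all functions $u:(\Z/\ell\Z)^\times\to\C$ with $|u(j)|=1$ and
$u(-j)=\overline{u(j)}$. The next lemma is a standard consequence of the work of E.~Hecke and A.~Weil. We include the
deduction.

\begin{lem}\label{lem:hecke}
Let $\ell$ be an odd prime, $u\in\mathcal U_\ell$, $\zeta^\ell=1$, and $\epsilon>0$. For a set of primes $p$ of
positive lower density, we have $p\equiv3\pmod4$, and there are a character $\chi$ modulo $p$ of order $\ell$ and a
unit $y_0$ such that $\chi(2)=\zeta$ and
\begin{equation*}
  \left|\overline{\chi}^j(y_0)\frac{\tau(\chi^j)}{\sqrt p}-u(j)\right|<\epsilon,\qquad j\in(\Z/\ell\Z)^\times.
\end{equation*}
\end{lem}

\begin{proof}
Let $E=\Q(e(1/\ell))$. If $\mathfrak p\nmid 2\ell$ is a prime of $E$ of degree one and norm $p$, let
$\chi_{\mathfrak p}$ be the $\ell$th power residue symbol. Then
$u_{\mathfrak p}(j)=-\tau(\chi_{\mathfrak p}^j)/\sqrt p$ defines an element of $\mathcal U_\ell$. Let $\mathcal Z$ be the
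subgroup of $\mathcal U_\ell$ consisting of the functions $j\mapsto e(aj/\ell)$. Multiplication by $\mathcal Z$ corresponds to
the choice of $y_0$. The values of $\chi_{\mathfrak p}(2)$ and of $p$ modulo $4$ specify the Frobenius element of
$\mathfrak p$ in the Galois group $G$ of the abelian extension $E(2^{1/\ell},i)/E$. This extension has degree $2\ell$,
since $2$ is unramified in $E$. It therefore suffices to prove that the pairs
$(u_{\mathfrak p},\operatorname{Frob}_{\mathfrak p})$ are equidistributed in $(\mathcal U_\ell/\mathcal Z)\times G$.

A nontrivial character of $\mathcal U_\ell/\mathcal Z$ has the form $u\mapsto u(a_1)\cdots u(a_n)$, where
$\sum a_i\equiv0\pmod\ell$ and the multiset $\{a_i\}$ is not invariant under negation. Weil \cite{Weil} proved that
$\mathfrak p\mapsto\prod u_{\mathfrak p}(a_i)$ extends to a Hecke character of $E$. At a principal ideal $(\alpha)$ with
$\alpha\equiv1\pmod{\ell^2}$ its value is
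\begin{equation*}
  \prod_{t=1}^{(\ell-1)/2}\left(\frac{\alpha_t}{|\alpha_t|}\right)^{n_t},\qquad
  n_t=\sum_{i=1}^n\left(2\left\{\frac{ta_i}{\ell}\right\}-1\right),
\end{equation*}
where the $\alpha_t$ are suitably indexed conjugates of $\alpha$, one for each complex place. For an odd character
$\psi$ modulo $\ell$ we have
\begin{equation*}
  \sum_{t=1}^{\ell-1}\psi(t)n_t=2B_{1,\psi}\sum_{i=1}^n\overline{\psi}(a_i).
\end{equation*}
The Bernoulli number $B_{1,\psi}$ is nonzero, and the last sum is nonzero for some odd $\psi$. Hence some $n_t$ is
nonzero. By Hecke's theorem \cite[Ch.~XV, \S5]{Lang}, this character and all of its twists by characters of $G$ have mean
value zero over the primes $\mathfrak p$. So do the nontrivial characters of $G$, and Weyl's criterion applies.
\end{proof}

For an odd prime $q$ and a function $X$ on $\Z/q\Z$, write
\begin{equation*}
  \F X(j)=\frac1{\sqrt q}\sum_{y\in\Z/q\Z}X(y)e\left(\frac{jy}{q}\right).
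\end{equation*}
On the space of real even functions, $\F$ is an isometric involution. To an even function
$\gamma:(\Z/q\Z)^\times\to\{\pm1\}$ we attach the real functions
\begin{equation*}
  X_\gamma(y)=\frac1{\sqrt q}\sum_{j\neq0}\gamma(j)e\left(\frac{jy}{q}\right),\qquad
  Y_\gamma(y)=\frac1{\sqrt q}\sum_{j\neq0}\gamma(j)\gamma(2j)e\left(\frac{jy}{q}\right).
\end{equation*}
Our first application of Lemma~\ref{lem:hecke} realizes these as the real and imaginary parts of Gaussian periods.

\begin{prop}\label{prop:periods}
Let $q$ and $\gamma$ be as above. For a set of primes $p\equiv1\pmod{2q}$ of positive lower density, the subgroup $A$ of
index $2q$ has odd order $d$, and its cosets $yA$ can be labeled by the elements $(x,\pm)$ of $\Z/q\Z\times\{+,-\}$ so that
\begin{equation*}
  \sqrt{2/d}\;\sigma_A(y)=X_\gamma(x)\pm iY_\gamma(x)+O(q^{-1/2}),
\end{equation*}
with an absolute implied constant.
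\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:hecke} with $\ell=q$, $u=\gamma$, $\zeta=1$, and $\epsilon=1/q$, and suppose that $p>q^2$. Let
$\rho$ be the Legendre symbol modulo $p$, so that $\tau(\rho)=i\sqrt p$. The Hasse--Davenport relation
\cite[Thm.~11.3.5]{BEW} states that
\begin{equation*}
  \tau(\chi^j)\tau(\chi^j\rho)=\overline{\chi}^j(4)\tau(\chi^{2j})\tau(\rho),
\end{equation*}
and here $\chi(4)=1$. Put $\gamma_p(j)=\overline{\chi}^j(y_0)\tau(\chi^j)/\sqrt p$. Expanding the indicator function
of $A$ in characters, we find that
\begin{align*}
  \frac{2q}{\sqrt p}\,\sigma_A(y_0y)
  &=\frac1{\sqrt p}\sum_{\psi^{2q}=1}\overline{\psi}(y_0y)\tau(\psi)\\
  &=\sum_{j\neq0}\overline{\chi}^j(y)\left(\gamma_p(j)+i\rho(y_0y)\frac{\gamma_p(2j)}{\gamma_p(j)}\right)+O(1).
\end{align*}
Replacing $\gamma_p$ by $\gamma$ and $\sqrt p$ by $\sqrt{2qd}$ changes each side by $O(1)$. Divide by $\sqrt q$, and
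label the coset $y_0yA$ by the residue $x$ with $\overline{\chi}(y)=e(x/q)$ and the sign $\rho(y_0y)$.
\end{proof}

For functions on $\Z/\ell\Z$ we use the expansion $f(x)=\sum_\xi\widehat f(\xi)e(\xi x/\ell)$. We say that two families
$(f_\alpha)$ and $(g_\alpha)$ of real functions of mean zero on $\Z/\ell\Z$ are \emph{homometric} if there is a single
$u\in\mathcal U_\ell$ such that $\widehat g_\alpha(\xi)=u(\xi)\widehat f_\alpha(\xi)$ for all $\alpha$ and all $\xi\neq0$.
Our second application of Lemma~\ref{lem:hecke} turns homometric families into Fourier transforms of one another.

\begin{prop}\label{prop:lift}
Let $(\Psi_1,\Psi_2)$ and $(\Gamma_1,\Gamma_2)$ be homometric on $\Z/\ell\Z$, let $L\in\Z/\ell\Z$, and let $\epsilon>0$.
There are arbitrarily large primes $q$ with a homomorphism $\iota:(\Z/q\Z)^\times\to\Z/\ell\Z$ and real even functions
$X_1,X_2$ on $\Z/q\Z$ such that
\begin{enumerate}
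\item[(i)] $\iota(2)=L$;
\item[(ii)] $(X_1,X_2)$ vanishes at $0$ and has the same distribution on $(\Z/q\Z)^\times$ as $(\Psi_1,\Psi_2)$ has
on $\Z/\ell\Z$;
\item[(iii)] $\F X_i(0)=0$ and $|\F X_i(j)-\Gamma_i(\iota(j))|<\epsilon$ for $j\neq0$ and $i=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:hecke} to the multiplier $u$ relating the two pairs, with $\zeta=e(-L/\ell)$, and call the resulting
prime $q$. Define $\iota$ by $\chi(y)=e(-\iota(y)/\ell)$. Set $X_i(0)=0$ and
\begin{equation*}
  X_i(y)=\Psi_i\bigl(-\iota(y/y_0)\bigr)=\sum_{\xi\neq0}\widehat\Psi_i(\xi)\chi^\xi(y/y_0),\qquad y\neq0.
\end{equation*}
These functions are even because $\ell$ is odd. They satisfy (ii), and so have mean zero. For $j\neq0$ we have
\begin{equation*}
  \F X_i(j)=\sum_{\xi\neq0}\widehat\Psi_i(\xi)\,\overline{\chi}^\xi(y_0)\frac{\tau(\chi^\xi)}{\sqrt q}\,
  e\left(\frac{\xi\iota(j)}{\ell}\right).
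\end{equation*}
This gives (iii) if the tolerance in Lemma~\ref{lem:hecke} is small enough.
\end{proof}

\section{Chirps and homometric functions}\label{SectionChirps}

We now show that homometric families can have quite unrelated values. The building block is a \emph{chirp}, a wave whose
frequency moves at a constant rate across a band $[\lambda,(1+\beta)\lambda]$ during a time interval $[T,T+D)$. Its useful
feature is that amplitude can be traded for duration without changing the power spectrum.

\begin{lem}\label{lem:chirp}
Fix a smooth function $h:\R\to[0,1]$ with compact support in $(0,1)$, and fix $\lambda,\beta,\kappa>0$ with
$(1+\beta)\lambda<\frac12$. If $[T,T+D)\subset[0,\ell)$ and $D\geq\kappa\ell$, then there is a function $C:\Z/\ell\Z\to\C$
such that, for $0\leq \xi,x<\ell$ and $t=(x-T)/D$,
\begin{align}
  |\widehat C(\xi)|&=\frac1\ell\sqrt{\frac{D}{\lambda\beta}}\;h\left(\frac{\xi/\ell-\lambda}{\lambda\beta}\right),
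  \label{eq:spectrum}\\
  C(x)&=h(t)\,e\bigl(\lambda D(t+\beta t^2/2)\bigr)+O(1/\ell).\label{eq:chirp}
\end{align}
\end{lem}

\begin{proof}
Put $\Lambda=\lambda\beta D$ and, for real $x$,
\begin{equation*}
  Q(x)=e(\tfrac18)\sqrt\Lambda\int_\R h(s)\,e\bigl(\lambda(1+\beta s)(x-T)-\Lambda s^2/2\bigr)\,ds.
\end{equation*}
This is a Schwartz function whose Fourier transform at $\lambda(1+\beta s)$ has absolute value
$\sqrt\Lambda\,h(s)/(\lambda\beta)$. By Poisson summation, $C(x)=\sum_{m\in\Z}Q(x+m\ell)$ satisfies \eqref{eq:spectrum}.
Write $h(t)=\int H(\eta)e(\eta t)\,d\eta$. Completing the square and evaluating the Fresnel integral gives
\begin{equation*}
  Q(x)=e\bigl(\lambda D(t+\beta t^2/2)\bigr)\int_\R H(\eta)\,e\left(\frac{\eta^2}{2\Lambda}\right)e(\eta t)\,d\eta.
\end{equation*}
The function $H(\eta)(e(\eta^2/2\Lambda)-1)$ and its second derivative have $L^1$ norm $O(1/\Lambda)$. Thus the last
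integral is $h(t)+O(\Lambda^{-1}(1+t^2)^{-1})$, and summing over $m$ gives \eqref{eq:chirp}.
\end{proof}

We will also need N.~Pippenger's theorem on nearly perfect matchings \cite[Thm.~4.7.1]{AS}. It is usually stated for covers of
hypergraphs without isolated vertices. The form below follows by discarding the isolated vertices, and then discarding the
edges of the cover that meet other edges of the cover.

\begin{lem}\label{lem:pippenger}
Given $r\geq2$ and $B,\eta>0$, there are $\eta'>0$ and $\Delta_0$ such that the following holds for $\Delta\geq \Delta_0$.
Suppose that in an $r$-uniform hypergraph any two vertices lie in at most one edge, all degrees are at most $B\Delta$, and all but
a proportion $\eta'$ of the degrees are within $\eta'\Delta$ of $\Delta$. Then some family of disjoint edges covers all but a
proportion $\eta$ of the vertices.
\end{lem}

Let $\T=\R/\Z$. We call a finite family $(F_\alpha)$ of real trigonometric polynomials on $\T^s$ \emph{admissible} if
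$\int F_\alpha^2=1$ for each $\alpha$, no frequency occurs in two different members, and every frequency that occurs is a
primitive vector of $\Z^s$ (in particular, it is nonzero).

\begin{prop}\label{prop:homometric}
Let $r\geq 2$, and let $(F_\alpha)$ and $(G_\alpha)$ be admissible families on $\T^s$, both indexed by $\Z/r\Z$. Let
$h_\alpha:\R\to[0,1]$ be smooth with compact support in $(0,1)$, and fix $\vartheta,\epsilon\in(0,1)$. For each large prime
$\ell$, with $L=\lfloor\vartheta\ell\rfloor$, there are homometric families $(f_\alpha)$ and $(g_\alpha)$ on $\Z/\ell\Z$
and points $(t_x,\vec v_x)$ and $(t'_x,\vec v'_x)$ of $[0,1]\times\T^s$, for $0\leq x<\ell$, with the following properties.
\begin{enumerate}
\item[(i)] For all $\alpha$ and $x$,
\begin{equation*}
  |f_\alpha(x)-h_\alpha(t_x)F_\alpha(\vec v_x)|<\epsilon,\qquad |g_\alpha(x)-h_\alpha(t'_x)G_\alpha(\vec v'_x)|<\epsilon.
\end{equation*}
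\item[(ii)] If $x\geq L$, then $t_x=t'_x=0$.
\item[(iii)] There is a set of at least $(1-\epsilon)L$ integers $x$ in $[0,L)$ for which the points $(t_x,\vec v_x)$
become equidistributed in $[0,1]\times\T^s$ as $\ell\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The plan is to make one list of disjoint bands and to sort it into harmonics in two different ways.

Choose $\theta\in\R^s$ orthogonal to no frequency of either family. Let $R_F$ be the set of frequencies $\vec n$ of the
first family with $\vec n\cdot\theta>0$. If $\vec n$ occurs in $F_\alpha$ with coefficient $c(\vec n)$, we give it the
\emph{type} $\alpha$ and the \emph{weight} $\omega(\vec n)=2|c(\vec n)|^2/r$. Thus
\begin{equation}\label{eq:expansion}
  F_\alpha(\vec v)=\sum_{\substack{\vec n\in R_F\\ \type(\vec n)=\alpha}}2\Re\bigl(c(\vec n)e(\vec n\cdot\vec v)\bigr),
\end{equation}
and each type has total weight $1/r$. Define $R_G$, with its own coefficients, types, and weights, in the same way.

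Let $N$ be large. A \emph{word} is an element $w=(\vec n_1,\ldots,\vec n_{2N})$ of $R_F^N\times R_G^N$. Its type is the
sum of the types of its entries, and its weight $\omega(w)$ is the product of their weights. The weights of all words sum
to $1$. An \emph{$F$-line} is a set of words obtained by letting one entry $\vec n_i$ with $i\leq N$ run through $R_F$,
while the other entries are fixed and have types summing to $0$. On such a line, the type of a word equals the type of
the varying entry. We define \emph{$G$-lines} likewise, with $i>N$.

Put $\eta=\epsilon^2/(8r)$. We claim that if $N$ is large, then some family of disjoint $F$-lines has total weight at least
$1-\eta$. Consider the hypergraph on $(\Z/r\Z)^{2N}$ whose edges are the lines parallel to one of the first $N$ axes on
which the fixed coordinates sum to $0$. The degree of a vertex $(\alpha_j)$ is the number of $i\leq N$ with
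$\sum_{j\neq i}\alpha_j=0$. These $N$ linear forms map $(\Z/r\Z)^{2N}$ onto $(\Z/r\Z)^N$, so the degree of a random
vertex is binomial with parameters $N$ and $1/r$. Lemma~\ref{lem:pippenger}, with $\Delta=N/r$ and $B=r$, gives disjoint
edges that cover all but a proportion $\eta$ of the vertices. The map sending a word to its list of types carries $\omega$
to the uniform measure, and the preimage of an edge is a disjoint union of $F$-lines. This proves the claim. The same
argument applies to $G$-lines. Fix $N$ and one such family of each kind.

Next we assign a band to each word. For $\theta_1,\ldots,\theta_{2N}$ near $\theta$, the numbers
\begin{equation*}
  \lambda(w)=\prod_{i=1}^{2N}(\vec n_i\cdot\theta_i)
\end{equation*}
are positive. Distinct elements of $R_F$, or of $R_G$, are never parallel, since they are primitive and lie in an open
half-space. Hence different words give different polynomials in the $\theta_i$. We may therefore choose the $\theta_i$,
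each with coordinates linearly independent over $\Q$, so that the $\lambda(w)$ are distinct. After scaling the $\theta_i$
down and choosing $\beta>0$ small, the bands $[\lambda(w),(1+\beta)\lambda(w)]$ are disjoint subsets of $(0,\frac12)$.
None of these choices depends on $\ell$.

To construct $(f_\alpha)$, we give each word $w$ an interval in $[0,L)$, of length $D_w$, and an amplitude $c_w$. Assign
disjoint intervals to the chosen $F$-lines, the length of each being $L$ times the weight of the line. A word $w$ on such a
line, with varying entry $\vec n_i$, receives the interval of that line and the amplitude $c_w=c(\vec n_i)$. Note that
$D_w=L\omega(w)/\omega(\vec n_i)$. The remaining words have total weight at most $\eta$. We give them intervals of lengths
$D_w=L\omega(w)/\eta$, disjoint from one another but allowed to overlap the earlier ones, and the amplitude
$c_w=\sqrt{r\eta/2}$. In both cases
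\begin{equation}\label{eq:energy}
  |c_w|^2D_w=rL\omega(w)/2.
\end{equation}
If $w$ has type $\alpha$, let $C_w$ be the chirp of Lemma~\ref{lem:chirp} with $h=h_\alpha$, with $\lambda=\lambda(w)$, and
with the interval just assigned. Set
\begin{equation*}
  f_\alpha=\sum_{\type(w)=\alpha}2\Re(c_wC_w).
\end{equation*}
Define $g_\alpha$ by the same procedure, using the chosen $G$-lines.

The bands and their negatives are disjoint modulo $1$ and avoid $0$. By \eqref{eq:spectrum} and \eqref{eq:energy}, we have
$|\widehat f_\alpha|=|\widehat g_\alpha|$, these functions vanish at $0$, and their supports are disjoint for different
$\alpha$. The two families are therefore homometric: take $u=\widehat g_\alpha/\widehat f_\alpha$ on the support of
$\widehat f_\alpha$, and $u=1$ off all of the supports.

Suppose that $x$ lies in the interval $[T,T+D)$ of a chosen $F$-line whose $i$th entry varies. Put
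\begin{equation*}
  t_x=\frac{x-T}{D},\qquad \vec v_x=D\left(t_x+\frac{\beta t_x^2}{2}\right)\prod_{j\neq i}(\vec n_j\cdot\theta_j)\;\theta_i .
\end{equation*}
For all other $x$, put $t_x=0$ and $\vec v_x=0$. By \eqref{eq:chirp} and \eqref{eq:expansion}, the words on the chosen lines
contribute $h_\alpha(t_x)F_\alpha(\vec v_x)+O(1/\ell)$ to $f_\alpha(x)$. The remaining words have disjoint intervals, so they
contribute at most $2\sqrt{r\eta/2}+O(1/\ell)=\epsilon/2+O(1/\ell)$. The same reasoning applies to $g_\alpha$, and (i) and
(ii) follow.

The intervals of the chosen $F$-lines contain at least $(1-\eta)L-O(1)$ integers. On each of them, and for each fixed nonzero
$\vec m\in\Z^s$, the phase $\vec m\cdot\vec v_x$ is a quadratic polynomial in $x$ whose second derivative has exact order
$1/\ell$. By van der Corput's estimate \cite[Cor.~8.13]{IK}, the sum of $e(\vec m\cdot\vec v_x)$ over any subinterval is
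$O(\sqrt\ell)$. This proves (iii).
\end{proof}

The following lemma supplies enough admissible families for our purposes.

\begin{lem}\label{lem:sign}
For every $\eta>0$ there is a real trigonometric polynomial $\phi$ on some torus such that $|\phi|\leq1$,
$\int\phi^2>1-\eta$, and every frequency of $\phi$ is primitive.
\end{lem}

\begin{proof}
Let $S(v)=\operatorname{sgn}\cos2\pi v$. The part of its Fourier series with frequencies divisible by $a$ is $\pm S(av)/a$ for
odd $a$ and is zero for even $a$. Let $\phi_1$ be a Fej\'er mean of $S$, and let $\phi_a$ be the part of $\phi_1$ with
frequencies divisible by $a$. Then $|\phi_a|\leq1/a$, and $\phi_a=0$ for large $a$. For $n\geq2$, set
\begin{equation*}
  \phi(v_1,\ldots,v_n)=\frac1{\zeta(n)}\sum_{a\geq1}\mu(a)\phi_a(v_1)\cdots\phi_a(v_n),
\end{equation*}
where $\mu$ and $\zeta$ are the M\"obius and Riemann zeta functions. We have $|\phi|\leq1$, and only primitive frequencies
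survive. Moreover $\zeta(n)\|\phi\|_2\geq\|\phi_1\|_2^n-(\zeta(n)-1)$. Take $n$ large, and then take the order of the
Fej\'er mean large.
\end{proof}

Since $\phi$ has mean zero, its distribution tends to that of a fair sign as $\eta\to0$.

\section{Rounding}\label{SectionRounding}

The functions just constructed pass through intermediate values, whereas we want a plot with no stray points and a function
$\gamma$ with values $\pm1$. Both defects can be repaired by a theorem of J.~Spencer \cite{Spencer}: if $n\leq m$ and
$\vec a_1,\ldots,\vec a_n\in[-1,1]^m$, then for some choice of signs
\begin{equation}\label{eq:spencer}
  \|\pm\vec a_1\pm\cdots\pm\vec a_n\|_\infty\ll\sqrt{n\log(2m/n)}\ll(n/m)^{1/4}\sqrt m.
\end{equation}
We combine it with the dyadic rounding argument of \cite{LSV}.

\begin{lem}\label{lem:round}
Let $J$ be partitioned into $c$ classes, each of size at most $m$. Suppose that $\Phi:[-1,1]^J\to\R^m$ is affine in the
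variables of each class when the others are fixed, and that all partial derivatives of its components are bounded by $B$.
If $\delta>0$ and $\vec x\in[-1,1]^J$ satisfies $\sum_j(1-|x_j|)\leq\delta m$, then there is $\vec y\in\{\pm1\}^J$ such that
$y_j=x_j$ whenever $|x_j|=1$, and
\begin{equation*}
  \|\Phi(\vec y)-\Phi(\vec x)\|_\infty\ll cB\delta^{1/4}\sqrt m.
\end{equation*}
\end{lem}

\begin{proof}
We round one class at a time, so we may assume that $c=1$. Write $x_j=\pm(1-2t_j)$ with $0\leq t_j\leq\frac12$, so that
$\sum t_j\leq\delta m$. At negligible cost, round each $t_j$ down to a multiple of $2^{-H}$, where $H$ is large. For
$h=H,H-1,\ldots,1$ in turn, consider the indices $j$ for which $2^ht_j$ is odd, and replace each of these $t_j$ by
$t_j\pm2^{-h}$. Choose the signs by applying \eqref{eq:spencer} to the vectors $(2B)^{-1}\partial\Phi/\partial t_j$, and
reverse all of them if necessary so that $\sum t_j$ does not increase. There are then at most $2^h\delta m$ such indices at
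step $h$, so this step changes $\Phi$ by $O(B2^{-h}(2^h\delta)^{1/4}\sqrt m)$. At the end every $t_j$ is $0$ or $1$, and
those that began at $0$ have not moved. Now sum over $h$.
\end{proof}

\begin{prop}\label{prop:signs}
Let $0<\delta<\frac15$, and let $q>1/\delta$ be prime. Let $X$ and $Y$ be real even functions on $\Z/q\Z$, bounded by $B$,
and suppose that $a=\F X$ and $b=\F Y$ satisfy
\begin{equation*}
  |a(j)|\leq1+\delta,\qquad |b(j)-a(j)a(2j)|\leq\delta
\end{equation*}
for all $j$, as well as $\sum_j a(j)^2\geq(1-\delta)q$. Then there is an even function $\gamma:(\Z/q\Z)^\times\to\{\pm1\}$
with
\begin{equation*}
  \|X_\gamma-X\|_\infty+\|Y_\gamma-Y\|_\infty\ll_B\delta^{1/8}.
\end{equation*}
\end{prop}

\begin{proof}
Let $J=(\Z/q\Z)^\times/\{\pm1\}$. We regard functions on $J$ as even functions on $\Z/q\Z$ that vanish at $0$. Restricting $a$
and $b$ to $J$ changes their transforms $X$ and $Y$ by $O(q^{-1/2})=O(\sqrt\delta)$. Since $q>5$, the elements $j$, $2j$,
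and $4j$ of $J$ are distinct, and a greedy coloring splits $J$ into five classes so that they always lie in different classes.

We first remove the error $E(j)=b(j)-a(j)a(2j)$. For $\vec x\in[-1,1]^J$, put
\begin{equation*}
  a_{\vec x}(j)=a(j)+\delta^{1/2}x_j+\delta^{-1/2}E(j/2)x_{j/2}.
\end{equation*}
The product $a_{\vec x}(j)a_{\vec x}(2j)$ is multilinear in $x_{j/2}$, $x_j$, and $x_{2j}$, apart from the term $E(j)x_j^2$.
Let $b_{\vec x}(j)$ be the result of replacing that term by $E(j)$. Then $a_{\vec 0}=a$ and $b_{\vec 0}=b$ on $J$. The map
$\vec x\mapsto\sqrt q\,(\F a_{\vec x},\F b_{\vec x})\in\R^{2q}$ is affine in each class and has partial derivatives
$O(\sqrt\delta)$. Applying Lemma~\ref{lem:round} at the origin, we obtain signs $\vec y$ for which
\begin{equation*}
  \F a_{\vec y}=X+O(\sqrt\delta),\qquad \F b_{\vec y}=Y+O(\sqrt\delta),\qquad
  b_{\vec y}(j)=a_{\vec y}(j)a_{\vec y}(2j).
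\end{equation*}

Now let $x_j=a_{\vec y}(j)/(1+3\sqrt\delta)$. Since $|a_{\vec y}-a|\leq2\sqrt\delta$ on $J$, we have $|x_j|\leq1$ and
\begin{equation*}
  \sum_{j\in J}(1-|x_j|)\leq\sum_{j\in J}(1-x_j^2)\ll\sqrt\delta\,q.
\end{equation*}
The functions $j\mapsto x_j$ and $j\mapsto x_jx_{2j}$ have transforms $X+O_B(\sqrt\delta)$ and $Y+O_B(\sqrt\delta)$.
Multiplied by $\sqrt q$, this pair of transforms is a function of $\vec x$ that is affine in each class and has bounded partial
derivatives. A second application of Lemma~\ref{lem:round} rounds $\vec x$ to the required $\gamma$.
\end{proof}

\section{Asymptotic behavior}\label{SectionAsymptotic}

We can now prescribe the position of every period at once. In what follows, $\conv K$ denotes the convex hull of $K$.

\begin{thm}\label{TheoremMain}
Let $\nu$ be a symmetric probability measure with finite support $K\subset\C$, such that $\int z\,d\nu=0$ and
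$\int|z|^2\,d\nu=1$. Suppose that either $K\subset\R$ or $\int z^2\,d\nu=0$, and let $\epsilon>0$. There are arbitrarily
large $k$ such that, for a set of primes $p\equiv1\pmod k$ of positive lower density, the subgroup $A$ of index $k$ has the
following properties.
\begin{enumerate}
\item[(i)] For every $y\neq0$, the point $\sigma_A(y)/\sqrt d$ lies within $\epsilon$ of $K$.
\item[(ii)] For every $z\in K$, the disk of radius $\epsilon$ about $z$ has $\mu_A$-measure at least $\nu(\{z\})-\epsilon$.
\end{enumerate}
One may take $k$ to be a prime in the first case and twice a prime in the second.
\end{thm}

\begin{proof}
Suppose first that $\int z^2\,d\nu=0$. It is convenient to dilate $\nu$ and $K$ by $\sqrt2$, so that the real and imaginary
parts each have variance $1$, and to study $\sqrt{2/d}\,\sigma_A$. Implied constants below depend only on $\nu$. It suffices
to treat small $\epsilon$ and to obtain errors $O(\epsilon^{1/32})$. Say that a complex function $Z$ on a finite set
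\emph{models} $\nu$ if all of its values lie within $O(\epsilon)$ of $\conv K$ and, for each $z\in K$, a proportion at least
$\nu(\{z\})-O(\epsilon)$ of them lie within $O(\epsilon)$ of $z$.

\medskip
\noindent\emph{Two admissible families.}
For large $m$ there is a map $U_0+iV_0:\{\pm1\}^m\to K$ that takes each value $z$ with probability within $\epsilon$ of
$\nu(\{z\})$. By symmetry, the same is true of the map
\begin{equation*}
  (s_0,s_1,\ldots,s_m)\mapsto U_0(s_1,\ldots,s_m)+is_0V_0(s_1,\ldots,s_m).
\end{equation*}
Extend $U_0$ and $V_0$ to multilinear polynomials. This map then sends $[-1,1]^{m+1}$ into $\conv K$. With $\phi$ as in
Lemma~\ref{lem:sign} and separate blocks of variables $\vec v_0,\ldots,\vec v_m$, put
\begin{equation*}
  U=U_0\bigl(\phi(\vec v_1),\ldots,\phi(\vec v_m)\bigr),\qquad
  V=\phi(\vec v_0)\,V_0\bigl(\phi(\vec v_1),\ldots,\phi(\vec v_m)\bigr).
\end{equation*}
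Then $U+iV$ takes values in $\conv K$. If $\eta<\epsilon$ in Lemma~\ref{lem:sign} is small enough, then for each $z\in K$
the open set where $|U+iV-z|<\epsilon$ has measure at least $\nu(\{z\})-2\epsilon$. It follows that $\int U=O(\epsilon)$ and
that $U$ and $V$ have $L^2$ norm $1+O(\epsilon)$. Every nonzero frequency of $U$ or $V$ has a primitive block and is therefore
primitive. The $\vec v_0$ block is zero for the frequencies of $U$ and nonzero for those of $V$.

Let $R=\lceil1/\epsilon\rceil$. For $0\leq n<R$, let $(U^{(n)},V^{(n)})$ be copies of $(U,V)$ in disjoint sets of variables,
and let $\phi^{(n)}$ be copies of $\phi$ in disjoint sets of variables. Consider the two families
\begin{align*}
  F_n&=U^{(n)}-\textstyle\int U,& G_n&=\phi^{(n)}& &(0\leq n<R),\\
  F_n^*&=V^{(n)},& G_n^*&=\phi^{(n)}\phi^{(n+1)}& &(0\leq n<R-1).
\end{align*}
Divide each of these functions by its $L^2$ norm, which changes it by $O(\epsilon)$ uniformly. Then $(F_n,F_n^*)$ and
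$(G_n,G_n^*)$ are admissible families with $r=2R-1$ members each. After adding unused variables, they are defined on the same
torus.

\medskip
\noindent\emph{The prime $\ell$.}
Choose a smooth $h:\R\to[0,1]$, with compact support in $(0,1)$, that equals $1$ on $[\epsilon,1-\epsilon]$. Apply
Proposition~\ref{prop:homometric} with tolerance $\epsilon/R$ and $\vartheta=1/(R+1)$, using the cutoff $h$ for the unstarred
members and $h^2$ for the starred ones. For a large prime $\ell$ we obtain homometric families $(f_n,f_n^*)$ and
$(g_n,g_n^*)$. Place their members side by side, setting
\begin{align*}
  \Psi_1(x)&=\sum_{n<R}f_n(x-nL),& \Gamma_1(x)&=\sum_{n<R}g_n(x-nL),\\
  \Psi_2(x)&=\sum_{n<R-1}f^*_n(x-nL),& \Gamma_2(x)&=\sum_{n<R-1}g^*_n(x-nL).
\end{align*}
Fourier multipliers commute with translations, so $(\Psi_1,\Psi_2)$ and $(\Gamma_1,\Gamma_2)$ are homometric.

For $0\leq x<L$ and $n<R-1$, we have, with errors $O(\epsilon)$,
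\begin{align*}
  \Psi_1(x+nL)&\approx h(t_x)U^{(n)}(\vec v_x),& \Gamma_1(x+nL)&\approx h(t'_x)\phi^{(n)}(\vec v'_x),\\
  \Psi_2(x+nL)&\approx h(t_x)^2V^{(n)}(\vec v_x),&
  \Gamma_2(x+nL)&\approx h(t'_x)^2\phi^{(n)}(\vec v'_x)\phi^{(n+1)}(\vec v'_x).
\end{align*}
For $n=R-1$, the first line still holds, while $\Psi_2$ and $\Gamma_2$ are $O(\epsilon)$. On the interval $[RL,\ell)$, which
has length at least $L$, all four functions are $O(\epsilon)$. Consequently, for all $x\in\Z/\ell\Z$,
\begin{equation}\label{eq:gamma}
  |\Gamma_1(x)|\leq1+O(\epsilon),\qquad \Gamma_2(x)=\Gamma_1(x)\Gamma_1(x+L)+O(\epsilon).
\end{equation}
Since $\conv K$ is symmetric and contains $0$, it contains $cU+ic^2V$ whenever $0\leq c\leq1$. Together with
Proposition~\ref{prop:homometric}(iii), this shows that $\Psi_1+i\Psi_2$ models $\nu$ once $\ell$ is large. Fix such an $\ell$.

\medskip
\noindent\emph{The prime $q$.}
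By Proposition~\ref{prop:lift} and \eqref{eq:gamma}, there are arbitrarily large primes $q$ and real even functions $X_1,X_2$
on $\Z/q\Z$ such that $X_1+iX_2$ models $\nu$ and, for all $j$,
\begin{equation}\label{eq:duplication}
  |\F X_1(j)|\leq1+O(\epsilon),\qquad \F X_2(j)=\F X_1(j)\,\F X_1(2j)+O(\epsilon).
\end{equation}
We can write $X_1+iX_2=Z_0+E$, where $Z_0$ and $E$ are even, $|E|\ll\epsilon$, and $Z_0$ takes values in $\conv K$, with each
$z\in K$ taken at least $(\nu(\{z\})-O(\epsilon))q$ times. In particular, $Z_0(y)$ belongs to $K$ for all but
$O(\epsilon q)$ residues $y$.

We round the remaining values into $K$. Taking convex combinations with one new point at a time gives a multilinear
polynomial $\Pi$ in $|K|-1$ variables that maps the cube $[-1,1]^{|K|-1}$ onto $\conv K$ and its vertices onto $K$. For each
pair $\pm y$, write $Z_0(y)=\Pi(\vec x_y)$, where $\vec x_y$ is a vertex if $Z_0(y)\in K$. Regard
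$\sqrt q\,(\F\Re Z_0,\F\Im Z_0)$ as a function of the $\vec x_y$, and let the $i$th class of variables consist of their $i$th
coordinates. Lemma~\ref{lem:round} yields an even function $Z_1:\Z/q\Z\to K$ that agrees with $Z_0$ wherever $Z_0\in K$ and
satisfies
\begin{equation*}
  \|\F Z_1-\F Z_0\|_\infty\ll\epsilon^{1/4}.
\end{equation*}

Define real even functions $X,Y$ by $X+iY=Z_1+E$. They are bounded, and Parseval's identity gives
$\sum_j\F X(j)^2=\sum_yX(y)^2=(1+O(\epsilon))q$. By \eqref{eq:duplication}, they satisfy the hypotheses of
Proposition~\ref{prop:signs} with $\delta$ a constant multiple of $\epsilon^{1/4}$. Hence there is an even function $\gamma$
with values $\pm1$ such that
\begin{equation*}
  X_\gamma(y)+iY_\gamma(y)=Z_1(y)+O(\epsilon^{1/32}),\qquad y\in\Z/q\Z.
\end{equation*}

\medskip
\noindent\emph{The prime $p$.}
Apply Proposition~\ref{prop:periods} to $\gamma$, with $q$ large. For a set of primes $p$ of positive lower density, the $2q$
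numbers $\sqrt{2/d}\,\sigma_A(y)$ are, up to $O(\epsilon^{1/32})$, the $q$ values of $Z_1$ together with their conjugates.
Since $\nu$ is symmetric, this proves the theorem when $\int z^2\,d\nu=0$.

Finally, suppose that $K\subset\R$. Apply the case just proved to the law of $(x\pm i)/\sqrt2$, where $x$ has law $\nu$ and
the sign is fair and independent of $x$. The resulting subgroup $A$ has odd order $d$, so $A'=A\cup(-A)$ has order $2d$ and
index $q$. Since $\sigma_{A'}/\sqrt{2d}=\sqrt2\,\Re\sigma_A/\sqrt d$, the subgroup $A'$ has the required properties.
\end{proof}

\begin{example}
Let $\nu$ be uniform on $\{\pm1,\pm i\}$. Since $\sum_{x\bmod p}e(yx^k/p)=1+k\sigma_A(y)$, Theorem~\ref{TheoremMain} gives
arbitrarily large $k$ such that, for a positive proportion of primes $p$,
\begin{equation*}
  (1-\epsilon)\sqrt{kp}\leq\Biggl|\sum_{x\bmod p}e\left(\frac{yx^k}{p}\right)\Biggr|\leq(1+\epsilon)\sqrt{kp}
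  \qquad\text{for all }y\neq0.
\end{equation*}
Thus the lower bound $\sqrt{(k-1)p}$ that Parseval's identity gives for the largest of these sums is asymptotically attained.
If instead $\nu$ is uniform on $\{\pm1\}$, we obtain generalized Paley graphs of arbitrarily large prime index whose
nontrivial eigenvalues all lie within $\epsilon\sqrt d$ of $\pm\sqrt d$.
\end{example}

It remains to deduce the two classifications. In view of Proposition~\ref{prop:necessary}, only sufficiency is at issue. A
diagonal argument shows that the set of limit laws is weakly closed and that the set of limit shapes is closed in the
Hausdorff metric.

\begin{proof}[Proof of Theorem~\ref{TheoremLaws}]
Every measure allowed in Theorem~\ref{TheoremMain} is a limit law. Suppose that $\nu$ is symmetric, has mean zero, and
satisfies (b). Take a finite partition of $\C$ that is preserved by conjugation and is fine on a large disk, and move the
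mass of each cell to its barycenter. This gives a finitely supported symmetric measure $\nu_1$ of mean zero that is close to
$\nu$. It still satisfies (b), by Jensen's inequality. For small $\eta>0$, add to $(1-\eta)\nu_1$ a mass $\eta/4$ at each of
the points $\pm a\pm ib$, with $a$ and $b$ chosen so that the real and imaginary parts have variance exactly $\frac12$.
Theorem~\ref{TheoremMain} applies to the resulting measures, and they approximate $\nu$ weakly. Case (a) is the same, with
the extra mass placed at $\pm a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremShapes}]
Let $K$ and $\nu$ satisfy the stated conditions. Averaging $\nu$ with its conjugate, we may assume that it is symmetric. If
$\nu=\delta_0$, then $K$ is the limit of the sets $K\cup\{\pm\eta,\pm i\eta\}$ as $\eta\to0$, and these satisfy the
conditions with the uniform measure on the four added points. We may therefore assume that $\nu\neq\delta_0$. Then
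$\int(\Re z)^2\,d\nu$ is positive, and it equals $\int(\Im z)^2\,d\nu$ unless $K\subset\R$.

Choose finite symmetric sets $K_n\subset K$ tending to $K$, and symmetric probability measures $\nu_n$ with support exactly
$K_n$ tending to $\nu$. There are real numbers $a_n\to0$ and $b_n\to1$ such that the image of $\nu_n$ under the map
$x+iy\mapsto x-a_n+ib_ny$ satisfies the moment conditions exactly. Let $K_n'$ be its support. After a dilation this measure
satisfies the hypotheses of Theorem~\ref{TheoremMain}. Part (i) places the entire rescaled plot near $K_n'$, and part (ii)
places a period near each point of $K'_n$. Hence $K_n'$ is a limit shape, and so is $K=\lim K_n'$.
\end{proof}

\end{document}
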